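\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{challenge}[theorem]{Challenge}

\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1.}}

\title{Massively Parallel Subgraph Counting\\ in Constant Rounds and Linear Total Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
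In the Massively Parallel Computation (MPC) model with $O(n^\delta)$ space per machine, the triangles of a graph with $n$ vertices, $m$ edges and arboricity $\alpha$ can be counted in $O(1)$ rounds and $O(m\alpha)$ total space. For general patterns, even on five vertices, the known approach first computes a low out-degree orientation. That step costs either a super-constant number of rounds or a polynomial factor in total space.

We show that neither cost is necessary. Our algorithms are exact and deterministic, and they take $O(1)$ rounds for every fixed $k$-vertex pattern $H$ and every fixed $\delta>0$. Our first result counts the homomorphisms from $H$ in $O(n+m\alpha^{k-2})$ total space if $H$ has no induced cycle of length at least six, and in $O(n^\tau\alpha^{k-\tau})$ total space if $H$ has DAG treewidth $\tau$. This answers an open question of Biswas, Eden, Liu, Mitrovi\'c and Rubinfeld. Our second result is that $O(n)$ total space suffices whenever the $L$-th weak coloring number of the input is bounded and $H$ has no induced cycle of length at least $3(L+1)$. In particular, the copies and the induced copies of \emph{every} fixed pattern in planar, minor-free and bounded expansion graphs can be counted in $O(1)$ rounds and $O(n)$ total space.

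Finally, for every $L$, every pattern that violates the condition on induced cycles is at least as hard as counting triangles in arbitrary graphs. Thus, on this entire hierarchy of sparse graphs, constant rounds and linear total space suffice for all patterns whose homomorphisms can be counted in linear sequential time, assuming the Triangle Detection Conjecture.
\end{abstract}

\section{Introduction}

Counting the occurrences of a small pattern in a large graph is a basic task in network analysis and in database query evaluation. Large graphs that arise in practice tend to be sparse, and the sequential complexity of the task on sparse graphs is now well understood. Chiba and Nishizeki~\cite{CN85} counted cliques and $4$-cycles in linear time in graphs of bounded arboricity. Later work extended this to all patterns on five vertices~\cite{BPS20}, to all patterns in graphs of bounded expansion~\cite{NO08}, and finally to exact characterizations of the patterns that admit linear time~\cite{Bre21,BPS21,BGLSS22,PS25}.

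When the graph is spread over a cluster, the corresponding goal is a constant number of communication rounds, with small machines and linear total space. Biswas, Eden, Liu, Mitrovi\'c and Rubinfeld~\cite{BELMR22} studied this goal in the \emph{Massively Parallel Computation} (MPC) model. They counted triangles and cliques in $O(\log\log n)$ rounds, and patterns on five vertices in $O(\sqrt{\log n}\log\log n)$ rounds. They asked for fewer rounds, and for MPC versions of the general algorithms of~\cite{Bre21,BPS21}. Liu and Seshadhri~\cite{LS24} then reached $O(1)$ rounds for triangles, and asked about other patterns.

The general sequential algorithms all begin by orienting the edges so that every vertex has small out-degree. This step resists parallelization. In the LOCAL model it needs $\Omega(\log n)$ rounds even on forests~\cite{Lin92,BE10}. In MPC, Ghaffari and Grunau~\cite{GG26} use $\poly(\log\log n)$ rounds and lose a factor of $\log\log n$ in the out-degree. This leads to the question that we study:
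\begin{center}
\emph{Can a sparse-graph counting problem that takes linear sequential time\\ be solved in constant rounds and linear total space?}
\end{center}
We give a positive answer for all the problems in the characterizations above. Our algorithm never computes a low out-degree orientation of the input.

\subsection{The MPC Model}

We use the model of~\cite{KSV10,GSZ11,BKS13}. The vertices and edges of the input graph $G=(V,E)$ are distributed arbitrarily among machines that have $S$ words of $O(\log n)$ bits each. In one round, each machine computes locally and then sends and receives at most $S$ words. The \emph{total space} is $S$ times the number of machines. We always take $S=O(n^\delta)$ for an arbitrary constant $\delta>0$. The pattern $H$ is fixed and has $k\ge2$ vertices. Hidden constants depend only on $H$, on $\delta$, and on the integer $L$ introduced below. The local computation in our algorithms is sorting and simple arithmetic.

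\subsection{Our Contributions}

We write $\hom(H,G)$ for the number of homomorphisms from $H$ to $G$. The numbers of copies and of induced copies of $H$ are linear combinations of such counts. Table~\ref{tab:results} compares our bounds with previous ones.

\begin{table}[htb]
\centering\footnotesize
\begin{tabular}{llll}
\toprule
Problem & Work & MPC Rounds & Total Space\\
\midrule
Triangles & \cite{LS24} & $O(1)$ & $O(m\alpha)$\\
\midrule
$k$-cliques & \cite{BELMR22} & $O(\log\log n)$ & $O(m\alpha^{k-2})$\\
 & \textbf{Ours} & $\mathbf{O(1)}$ & $O(m\alpha^{k-2})$\\
\midrule
All patterns on $5$ vertices & \cite{BELMR22} & $O(\sqrt{\log n}\log\log n)$ & $O(m\alpha^3)$\\
 & \textbf{Ours} & $\mathbf{O(1)}$ & $O(m\alpha^3)$\\
\midrule
$\hom(H,G)$, no induced cycle & via \cite{GG26}$^\dagger$ & $\poly(\log\log n)$ & $\widetilde O(m\alpha^{k-2})$\\
of length $\ge6$ in $H$ & via peeling$^\dagger$ & $O(1/\eps)$ & $m\alpha^{k-2}n^{O(\eps)}$\\
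 & \textbf{Ours} & $\mathbf{O(1)}$ & $O(m\alpha^{k-2})$\\
\midrule
All patterns in planar or & via peeling$^\dagger$ & $O(1/\eps)$ & $n^{1+O(\eps)}$\\
bounded expansion graphs & \textbf{Ours} & $\mathbf{O(1)}$ & $O(n)$\\
\bottomrule
\end{tabular}
\caption{Exact counting with $O(n^\delta)$ space per machine, for $m=\Omega(n)$. Rows marked $\dagger$ are what one gets by inserting a known orientation procedure into the sequential algorithms. Peeling repeatedly removes all vertices of degree at most $\alpha n^\eps$.}
\label{tab:results}
\end{table}

\subsubsection{Graphs of Bounded Arboricity}

Our first theorem matches, in total space, the running times of the sequential algorithms of Bressan~\cite{Bre21} and of Bera, Pashanasangi and Seshadhri~\cite{BPS20,BPS21}. The DAG treewidth $\tau(H)$ is defined in Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:arb}
Let $G$ have $n$ vertices, $m$ edges and arboricity $\alpha$. A deterministic MPC algorithm computes $\hom(H,G)$ in $O(1)$ rounds with $O(n^\delta)$ space per machine. Its total space is
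\begin{enumerate}
\item[(a)] $O(n+m\alpha^{k-2})$, if $H$ has no induced cycle of length at least $6$;
\item[(b)] $O(n^{\tau}\alpha^{k-\tau})$ for an arbitrary $H$, where $\tau=\tau(H)$.
\end{enumerate}
\end{theorem}

The algorithm does not need to know $\alpha$, and $\alpha$ need not be constant.

\begin{corollary}\label{cor:five}
The copies and the induced copies of any pattern on at most five vertices can be counted deterministically in $O(1)$ rounds, with $O(n^\delta)$ space per machine and $O(n+m\alpha^3)$ total space.
\end{corollary}

\subsubsection{Patterns with Longer Induced Cycles}

Larger patterns need a stronger notion of sparsity. The weak coloring numbers $\wcol_1(G)\le\wcol_2(G)\le\cdots$ give a scale of such notions. The first of them lies between $\alpha$ and $2\alpha$. A class of graphs has \emph{bounded expansion} exactly when each of them is bounded on the class~\cite{Zhu09}. Examples are planar graphs, graphs of bounded degree, and graphs that exclude a fixed minor or topological minor~\cite{NO12}.

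\begin{theorem}\label{thm:main}
Let $L\ge1$, and let $H$ have no induced cycle of length at least $3(L+1)$. A deterministic MPC algorithm computes $\hom(H,G)$ in $O(1)$ rounds, with $O(n^\delta)$ space per machine and total space
\[
O\big(n\cdot\wcol_L(G)^{k2^{L-1}}\big).
\]
\end{theorem}

\begin{corollary}\label{cor:planar}
On every class of bounded expansion, the copies and the induced copies of every fixed pattern can be counted deterministically in $O(1)$ rounds, with $O(n^\delta)$ space per machine and $O(n)$ total space.
\end{corollary}

\subsubsection{A Dichotomy}

The threshold $3(L+1)$ is tight for each $L$ and each individual pattern. The following reduction is that of~\cite{BPS21,PS25}; we check that it runs in MPC.

\begin{theorem}\label{thm:hard}
Let $H$ have an induced cycle of length at least $3(L+1)$. Counting the triangles of an arbitrary graph reduces, in $O(1)$ rounds and $O(n+m)$ total space, to computing $\hom(H,G')$ for $2^k$ graphs $G'$ of size $O(n+m)$ with $\wcol_L(G')\le k$.
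\end{theorem}

So extending Theorem~\ref{thm:main} to even one more pattern would count triangles in all graphs in $O(1)$ rounds and linear total space. Suppose that such an algorithm existed for every $\delta$, with local running time $S^c$ for some $c$ independent of $\delta$. Simulating its machines one at a time would detect triangles in time $m^{1+O(\delta)}$. This contradicts the Triangle Detection Conjecture~\cite{AV14}, which says that $\Omega(m^{1+\gamma})$ time is needed for some $\gamma>0$.

\subsection{Related Work}

Early MapReduce algorithms for exact triangle counting, such as those of Suri and Vassilvitskii~\cite{SV11}, take $O(1)$ rounds with up to $m^{3/2}$ total space. The algorithm of~\cite{BELMR22} removes low-degree vertices under a rapidly growing threshold. Its extension to five vertices relies on the orientation algorithm of~\cite{GLM19}. Liu and Seshadhri~\cite{LS24} avoid orientations by using the inequality $\sum_{uv\in E}\min(d(u),d(v))\le2m\alpha$ of~\cite{CN85}. Our Lemma~\ref{lem:tail} plays a similar role for arbitrary vertex weights. Setting aside the $O(\alpha)$ heaviest neighbors of a vertex also appears in~\cite{GG26}, where it keeps local views small during graph exponentiation. Recomputing weights from earlier choices is in the spirit of Welzl's iterative reweighting~\cite{Wel88}.

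In the sequential model, Bressan~\cite{Bre21} introduced DAG treewidth. The threshold of six for induced cycles is from~\cite{BPS21,BGLSS22}. Paul-Pena and Seshadhri~\cite{PS25} found the hierarchy of thresholds $3(L+1)$. They define its levels by the density of shallow minors, which is functionally equivalent to using weak coloring numbers~\cite{Zhu09,NO12}. Their algorithm uses the fraternal augmentations of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO08}, and the links in our algorithm are a variant of these. The decomposition lemmas of~\cite{BPS21,PS25} concern fully oriented patterns. We need one for a more general kind of reachability relation, and Section~\ref{sec:decomp} proves it from scratch.

\myparagraph{Other related work} Graphs of bounded expansion have distributed algorithms~\cite{NO16,BFF24} and parallel circuits~\cite{PST18} for subgraph problems and for first-order model checking. These compute an orientation or a vertex ordering first, and spend a logarithmic number of rounds or logarithmic depth on it.

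\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and the length of a path is its number of edges. For a vertex set $C$, $N(C)$ is the set of vertices outside $C$ that have a neighbor in $C$. A vertex set is \emph{connected} if it induces a connected subgraph. A graph of arboricity $\alpha\ge1$ has an orientation with out-degree at most $\alpha$, so $m\le\alpha n$.

\myparagraph{Weak coloring numbers} Fix a linear order of $V(G)$. A vertex $z$ is \emph{weakly $L$-reachable} from $x$ if there is a path of length at most $L$ from $x$ to $z$ on which $z$ is the largest vertex. This includes $z=x$. The number $\wcol_L(G)$ is the least $\omega$ such that, in some order, at most $\omega$ vertices are weakly $L$-reachable from each vertex~\cite{KY03}. Such orders appear only in our analysis.

\myparagraph{Decompositions} A \emph{tree decomposition} of $H$ is a tree whose nodes carry subsets of $V(H)$, called bags. Every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. Now fix an acyclic orientation of $H$. A \emph{DAG tree decomposition} of width $\tau$ is a tree decomposition in which each bag is the set of vertices reachable from some set of at most $\tau$ sources. The \emph{DAG treewidth} $\tau(H)$ is the least $\tau$ such that every acyclic orientation of $H$ has one~\cite{Bre21}.

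\myparagraph{MPC primitives} A \emph{table} is a list of records of $O(1)$ words each. The following operations are standard, and Appendix~\ref{app:prims} recalls their implementation.

\begin{lemma}\label{lem:prims}
The following can be done deterministically in $O(1)$ rounds with $O(n^\delta)$ space per machine: sorting a table, removing duplicates, computing ranks, sums and prefix sums among the records with equal keys, looking up keys in a table, and joining two tables on a key. The total space is $O(N)$, where $N$, with $n\le N\le n^{O(1)}$, bounds the number of input and output records.
\end{lemma}

\section{Overview of Our Techniques}

\subsection{Replacing the Orientation}

The sequential algorithms use an orientation to list all small vertex sets that can be reached from one vertex. There are few such sets because each set has few extensions. We only ensure that the listed sets have few extensions \emph{in total}.

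Let the weight of a vertex be the number of listed sets that contain it. Every vertex $y$ places \emph{pointers} to its $O(\alpha)$ heaviest neighbors. Extending sets along pointers is cheap, since each vertex has few of them. The key observation is that it is also cheap to extend every set containing $x$ by every neighbor $y$ that does \emph{not} point to $x$. Hence an edge with no pointer can be crossed in both directions, and every edge can be crossed in at least one. Two difficulties remain.

\begin{challenge}
Extending the sets changes the weights. This creates new pointers, which forbid some crossings that were allowed before. The process need not stabilize in a constant number of phases.
\end{challenge}

We never delete a pointer, and we do not wait for global stability. A single occurrence of $H$ can see only constantly many new pointers. So, within a constant number of phases, it sees $k$ consecutive phases without a change. These phases list all the sets needed for that occurrence.

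\begin{challenge}
Different occurrences stabilize at different times and with different pointers, but each must be counted exactly once.
\end{challenge}

We classify occurrences by what they see up to their \emph{first} stable period. There are constantly many classes. Each class is described by conditions on pairs of vertices that lie together in a listed set, so dynamic programming can count it exactly.

\subsection{Longer Induced Cycles}

For $L>1$ we treat certain pairs of vertices at distance at most $L$ as additional edges, called \emph{links}. Links are generated from pointers, and the number of pointers is bounded at every vertex. As a result, all subgraphs of the graph of links are sparse, and we can apply the same reweighting to it.

In a stable period, the allowed crossings define a preorder on $V(H)$ in which every path of length at most $L$ has a greatest vertex. We show that such a preorder gives a tree decomposition whose bags have all been listed, unless $H$ has an induced cycle of length at least $3(L+1)$.

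\section{Listing Vertex Sets without an Orientation}\label{sec:list}

The next definition is applied both to $G$ and to $H$. A reader interested only in Theorem~\ref{thm:arb} can take $L=1$, in which case the links are just the edges.

\begin{definition}\label{def:links}
A \emph{pointer system} on a graph $X$ is a tuple $P=(P_1,\dots,P_L)$ of sets of ordered pairs of distinct vertices. We call $(c,a)\in P_\ell$ a \emph{pointer} of level $\ell$ from $c$ to $a$. The \emph{links} $\Gamma(X,P)=(\Gamma_1,\dots,\Gamma_L)$ are the following sets of unordered pairs of distinct vertices.
\begin{itemize}
\item $\Gamma_1=E(X)$.
\item For $\ell\ge2$, $ay\in\Gamma_\ell$ if, for some $i,j\ge1$ with $i+j=\ell$, there is a pointer $(c,a)\in P_i$ with $c=y$ or $cy\in\Gamma_j$.
\end{itemize}
Given any links $\Gamma$ and any pointer system $P$, an ordered pair $(x,y)$ is a \emph{move} of $(\Gamma,P)$ if for some $\ell$
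\[
xy\in\Gamma_\ell\qquad\text{and}\qquad\big[\,(x,y)\in P_\ell\ \text{ or }\ (y,x)\notin P_\ell\,\big].
\]
\end{definition}

Adding pointers can only add links. Every link is a move in at least one direction.

Consider a graph on $V$ and weights $w\colon V\to\mathbb Z_{\ge0}$. Each vertex $y$ ranks its neighbors by non-increasing weight, breaking ties by identifier. Define
\[
\tail_d(w)=\sum_{y\in V}\ \sum_{\substack{x\text{ a neighbor of }y\\ \text{of rank}>d}}w(x),
\qquad\qquad |w|=\sum_{x\in V}w(x).
\]

Algorithm~\ref{alg:list} runs for $M=Lk^3$ phases. It maintains a pointer system on $G$ and, for $1\le s\le k$, a family $\cF_s$ of $s$-element subsets of $V$.

\begin{algorithm}[htb]
\caption{List-Sets$(G,k,L)$}\label{alg:list}
\begin{algorithmic}[1]
\State Let $P^0$ have no pointers. Set $\cF_1\gets\{\{v\}:v\in V\}$, and $\cF_s\gets\emptyset$ for $s\ge2$.
\For{$t=1,\dots,M$}
\State $\Gamma^t\gets\Gamma(G,P^{t-1})$ and $P^t\gets P^{t-1}$.\label{line:links}
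\State For $s<k$ and $x\in V$, let $w_s(x)$ be the number of sets in $\cF_s$ that contain $x$.
\For{all $\ell\le L$ and $s<k$, in parallel}
\State In the graph $(V,\Gamma^t_\ell)$, find the least $d\ge0$ with $\tail_d(w_s)\le d\,|w_s|$.\label{line:d}
\State Add $(y,x)$ to $P^t_\ell$ whenever $x$ has rank at most $d$ among the neighbors of $y$.
\EndFor
\For{all $s<k$ and all $U$ that were in $\cF_s$ at the start of the phase, in parallel}
\State For each move $(x,y)$ of $(\Gamma^t,P^t)$ with $x\in U$ and $y\notin U$, add $U\cup\{y\}$ to $\cF_{s+1}$.\label{line:extend}
\EndFor
\EndFor
\State \Return $P^1,\dots,P^M$ and $\cF_1,\dots,\cF_k$.
\end{algorithmic}
\end{algorithm}

Pointers, links and families only grow from phase to phase. Every pointer in $P^t_\ell$ joins the two ends of a link in $\Gamma^t_\ell$.

\subsection{MPC Implementation Details}

All objects are stored as tables, and a phase consists of constantly many operations from Lemma~\ref{lem:prims}.

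In Line~\ref{line:links} we compute the levels in increasing order, by joining $P^{t-1}_i$ with $\Gamma^t_j$ on the vertex $c$. The weights are sums by key. For Line~\ref{line:d}, we attach the weights to the links and rank the neighbors of each vertex. We then sum the weights by rank. Suffix sums give $\tail_d(w_s)$ for all $d\le n$ at once.

In Line~\ref{line:extend} we join the pairs $(U,x)$, where $x\in U\in\cF_s$, with the moves $(x,y)$, and remove duplicates. The size of this join is
\begin{equation}\label{eq:join}
\sum_{\text{moves }(x,y)}w_s(x).
\end{equation}

\subsection{Detailed Analysis}

\begin{lemma}\label{lem:tail}
If a graph has an orientation with out-degree at most $d$, then $\tail_d(w)\le d\,|w|$ for all weights $w$.
\end{lemma}

\begin{proof}
The $d$ heaviest neighbors of $y$ together weigh at least as much as the out-neighbors of $y$. So the remaining neighbors weigh at most as much as the in-neighbors of $y$. Sum over $y$, and note that each vertex is an in-neighbor of at most $d$ vertices.
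\end{proof}

\begin{lemma}\label{lem:sparse}
Let $\omega=\wcol_L(G)$. For each $\ell\le L$, the graph $(V,\Gamma^M_\ell)$ has an orientation with out-degree at most $D_\ell=O(\omega^{2^{\ell-1}})$. Every value $d$ chosen in Line~\ref{line:d} at level $\ell$ is at most $D_\ell$, and at most $MkD_\ell$ pointers of $P^M_\ell$ leave any vertex. We may take $D_1=\alpha$.
\end{lemma}

\begin{proof}
Since $\Gamma^t_\ell\subseteq\Gamma^M_\ell$, the bound on the orientation implies the bound on $d$ by Lemma~\ref{lem:tail}. That in turn implies the bound on the pointers. The case $\ell=1$ is immediate. For the higher levels, define for each $z\in V$
\[
Z_1(z)=\{z\},\qquad
Z_\ell(z)=Z_{\ell-1}(z)\cup\{a:(c,a)\in P^M_i\text{ for some }i<\ell\text{ and }c\in Z_{\ell-1}(z)\}.
\]
We claim that each link $xy\in\Gamma^M_\ell$ has an $x$--$y$ walk in $G$ of length at most $\ell$ such that, for every vertex $z$ of the walk, $Z_\ell(z)$ contains $x$ or $y$.

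For $\ell=1$ the edge itself is such a walk. Suppose that the link $ay$ arises from a pointer $(c,a)$ of level $i$ and a link $cy$ of level $j$. Concatenate the walks for $ac$ and $cy$; the second is empty if $c=y$. For each $z$ on the result, $Z_{\ell-1}(z)$ contains $a$, $y$ or $c$. In the last case $Z_\ell(z)$ contains $a$. This proves the claim.

Fix an order that attains $\omega$. For a link $xy$, let $z$ be the largest vertex of its walk. Then $z$ is weakly $L$-reachable from both $x$ and $y$. Orient the link toward an end that lies in $Z_\ell(z)$. Every out-degree is then at most $\omega\max_z|Z_\ell(z)|$.

By induction on $\ell$, we have $|Z_\ell(z)|=O(\omega^{2^{\ell-1}-1})$. Indeed, this bound gives $D_\ell=O(\omega^{2^{\ell-1}})$, and then $|Z_{\ell+1}(z)|\le(1+Mk\sum_{i\le\ell}D_i)\,|Z_\ell(z)|=O(\omega^{2^\ell-1})$.
\end{proof}

\begin{lemma}\label{lem:space}
Let $D=\max_\ell D_\ell$. Algorithm~\ref{alg:list} takes $O(1)$ rounds and $O(nD^k)$ total space, and $|\cF_s|=O(nD^{s-1})$ for all $s$. If $L=1$, then the total space is $O(n+m\alpha^{k-2})$, and $|\cF_s|=O(m\alpha^{s-2})$ for $s\ge2$.
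\end{lemma}

\begin{proof}
There are $O(nD)$ links, and $O(D)$ pointers leave each vertex. So the joins in Line~\ref{line:links} have size $O(nD^2)$.

We bound~\eqref{eq:join} one level at a time. The moves with $(x,y)\in P^t_\ell$ contribute $O(D)\,|w_s|$. For a move with $(y,x)\notin P^t_\ell$, the rank of $x$ among the neighbors of $y$ exceeds the value $d$ chosen for $\ell$ and $s$. These moves contribute at most $\tail_d(w_s)\le D\,|w_s|$.

As $|w_s|=s|\cF_s|$, the join has size $O(D|\cF_s|)$. There are constantly many phases, so the final families satisfy $|\cF_{s+1}|=O(D|\cF_s|)$, and $|\cF_1|=n$.

If $L=1$, then Line~\ref{line:links} needs no join and $D=\alpha$. The join for $s=1$ has size at most $2m$, and $\cF_2\subseteq E$. The same recurrence, started at $s=2$, gives the stated bounds.
\end{proof}

\section{Partitioning the Homomorphisms}\label{sec:traces}

We now record what one homomorphism sees during Algorithm~\ref{alg:list}.

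\begin{definition}\label{def:trace}
A \emph{trace} is a sequence $\sigma=(Q^0,\dots,Q^T)$ of pointer systems on $H$, with $T\le M$, that has the following properties. Write $E^t=\Gamma(H,Q^{t-1})$.
\begin{itemize}
\item $Q^0$ has no pointers, and $Q^{t-1}_\ell\subseteq Q^t_\ell$ for all $t\ge1$ and $\ell$.
\item If $(x,y)\in Q^t_\ell$, then $xy\in E^t_\ell$.
\item $T$ is the least $t\ge k$ with $Q^{t-k}=Q^t$.
\end{itemize}
A homomorphism $\varphi\colon H\to G$ \emph{follows} $\sigma$ if, for all $1\le t\le T$, all $\ell$, and all ordered pairs $(x,y)$ with $xy\in E^t_\ell$,
\begin{equation}\label{eq:follow}
(x,y)\in Q^t_\ell\iff(\varphi(x),\varphi(y))\in P^t_\ell.
\end{equation}
\end{definition}

The set of traces depends only on $H$ and $L$, so it has constant size.

\begin{lemma}\label{lem:unique}
Every homomorphism follows exactly one trace.
\end{lemma}

\begin{proof}
Given $\varphi$, condition~\eqref{eq:follow} determines $Q^t$ from $Q^{t-1}$. This gives uniqueness, and we use it to define $Q^t$ for all $t\le M$. The sequence is increasing by induction: if $Q^{t-1}\subseteq Q^t$, then $E^t\subseteq E^{t+1}$, and $P^t\subseteq P^{t+1}$ then gives $Q^t\subseteq Q^{t+1}$.

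A pointer system on $H$ has fewer than $Lk^2$ pointers. Split the $M$ phases into $Lk^2$ blocks of $k$ consecutive phases. Some block adds no pointer, so the required $T\le M$ exists.
\end{proof}

Fix a trace $\sigma$, and put $Q=Q^T$ and $E^*=E^T$. Since $Q^{T-1}=Q$, we have $E^*=\Gamma(H,Q)$. Let $\vec H_\sigma$ be the digraph on $V(H)$ whose arcs are the moves of $(E^*,Q)$. Every pointer of $Q$ is an arc, and every link of $E^*$ is an arc in at least one direction.

\begin{lemma}\label{lem:listed}
Let $\varphi$ follow $\sigma$, and let $R$ be the vertex set of a tree in $\vec H_\sigma$ whose arcs are directed away from its root. Then $\varphi(R)\in\cF_s$ for some $s\le|R|$.
\end{lemma}

\begin{proof}
We first show, by induction on $\ell$, that for $t\le T$ and $xy\in E^t_\ell$ we have $\varphi(x)=\varphi(y)$ or $\varphi(x)\varphi(y)\in\Gamma^t_\ell$. For $\ell=1$ this holds because $\varphi$ is a homomorphism.

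Suppose that $ay\in E^t_\ell$ arises from $(c,a)\in Q^{t-1}_i$, where $c=y$ or $cy\in E^t_j$. Then $(\varphi(c),\varphi(a))\in P^{t-1}_i$ by~\eqref{eq:follow}. By induction, $\varphi(c)=\varphi(y)$ or $\varphi(c)\varphi(y)\in\Gamma^t_j$. The statement now follows from Definition~\ref{def:links}.

In each of the $k$ phases $t$ with $T-k<t\le T$, we have $Q^t=Q$ and $E^t=E^*$. Let $(x,y)$ be an arc of $\vec H_\sigma$. By the statement just proved, and by~\eqref{eq:follow} for both $(x,y)$ and $(y,x)$, either $\varphi(x)=\varphi(y)$ or $(\varphi(x),\varphi(y))$ is a move of $(\Gamma^t,P^t)$.

Order $R$ so that parents precede their children. The image of the root is a set in $\cF_1$. In each of these phases, the image of the next vertex either lies in the current set or is added to it in Line~\ref{line:extend}. After $|R|-1$ phases, $\varphi(R)$ has been listed.
\end{proof}

Write $x\preceq y$ if $\vec H_\sigma$ has a directed path from $x$ to $y$, possibly of length zero. This is a preorder. Put
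\[
\down(v)=\{u:u\preceq v\},\qquad \up(B)=\{v:b\preceq v\text{ for some }b\in B\},\qquad \up(c)=\up(\{c\}).
\]

\begin{lemma}\label{lem:preorder}
The preorder of every trace has the following two properties.
\begin{enumerate}
\item[(P1)] Every path of length at most $L$ in $H$ contains a vertex $z$ such that $u\preceq z$ for all vertices $u$ of the path. We call $z$ a \emph{top} of the path.
\item[(P2)] For every $v$, the set $\down(v)$ is connected in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (P1) for every sequence $c_0,\dots,c_p$ of distinct vertices such that $c_{h-1}c_h\in E^*_{\ell_h}$ for all $h$, where $\sum_h\ell_h\le L$. We use induction on $p$. The cases $p\le1$ hold because every link is an arc in some direction. Let $p\ge2$.

Suppose that some interior vertex $c_h$ has a pointer of level $\ell_h$ to $c_{h-1}$, or one of level $\ell_{h+1}$ to $c_{h+1}$. Then $c_{h-1}c_{h+1}\in E^*_{\ell_h+\ell_{h+1}}$, so the sequence without $c_h$ has a top by induction. This is also a top of the whole sequence, because the pointer is an arc.

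Otherwise, by the definition of a move, both $(c_{h-1},c_h)$ and $(c_{h+1},c_h)$ are arcs for every interior $c_h$. Then $c_1$ is a top.

For (P2), we claim that each link $xy$ of $E^*$ has an $x$--$y$ walk in $H$ inside $\down(x)\cup\down(y)$. This is clear at level one. If $ay$ arises from a pointer $(c,a)$, concatenate the walks for $ac$ and $cy$, and use $\down(c)\subseteq\down(a)$. It follows that the two ends of an arc $(x,y)$ are joined inside $\down(y)$. Hence every $u\preceq v$ is joined to $v$ inside $\down(v)$.
\end{proof}

\section{Tree Decompositions of the Pattern}\label{sec:decomp}

In this section, $\preceq$ is any preorder on $V(H)$ that satisfies (P1) and (P2). By (P1), adjacent vertices are comparable. We prove the following.

\begin{theorem}\label{thm:decomp}
\begin{enumerate}
\item[(a)] If $H$ has no induced cycle of length at least $3(L+1)$, then it has a tree decomposition in which every bag is $\up(c)$ for some vertex $c$.
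\item[(b)] Every $H$ has a tree decomposition in which every bag is $\up(B)$ for some set $B$ with $|B|\le\tau(H)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:close}
Replacing every bag $\beta$ of a tree decomposition of $H$ by $\up(\beta)$ gives a tree decomposition of $H$.
\end{lemma}

\begin{proof}
Bags only grow, so edges remain covered. Let $T_u$ be the subtree of nodes whose old bags contain $u$. The nodes whose new bags contain $v$ form the set $\bigcup_{u\in\down(v)}T_u$. The subtrees of adjacent vertices intersect, so this union is connected by (P2).
\end{proof}

The next lemma is a Helly-type statement about induced paths. It is similar in spirit to the bound of Erd\H{o}s, Saks and S\'os~\cite{ESS86} on the radius of a graph without long induced paths.

\begin{lemma}\label{lem:helly}
Let $J$ be a connected graph. Let $v_1,\dots,v_p$ be vertices of $J$, not necessarily distinct, and let $X_1,\dots,X_p\subseteq V(J)$. Call $\{i:u\in X_i\}$ the \emph{type} of a vertex $u$. Suppose that:
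\begin{enumerate}
\item[(i)] the types of any two adjacent vertices are comparable under inclusion;
\item[(ii)] for all $i$ and $j$, every induced path from $v_i$ to $v_j$ lies in $X_i\cup X_j$. In particular, $v_i\in X_i$.
\end{enumerate}
Then $X_1\cap\dots\cap X_p\ne\emptyset$.
\end{lemma}

\begin{proof}
Take a counterexample that minimizes $|V(J)|+p$. Since $v_i\in X_i$ for all $i$, we have $p\ge2$ and $|V(J)|\ge2$.

Suppose that $J$ has a cut vertex $z$. By (ii), all the $v_i$ with $z\notin X_i$ lie in a single component of $J-z$. Let $A$ be another component, so that $z\in X_i$ whenever $v_i\in A$. Delete $A$, and replace each $v_i\in A$ by $z$.

Condition (i) is inherited, and we check (ii). If neither $v_i$ nor $v_j$ was replaced, it is inherited too. If both were replaced, the only path is the single vertex $z\in X_i$. If only $v_i$ was replaced, an induced path from $z$ to $v_j$ in $J-A$ extends to an induced path from the old $v_i$ to $v_j$ in $J$: prepend a shortest path from $v_i$ to $z$. So we have a smaller counterexample, a contradiction.

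Hence $J$ has no cut vertex. Every vertex is then one of the $v_i$, since otherwise we could delete it. Thus $|V(J)|\le p$. By minimality of $p$, for each $i$ there is a vertex of type $\{1,\dots,p\}\setminus\{i\}$. These $p$ vertices are distinct, and they are pairwise non-adjacent by (i). So $J$ has no edges, which is impossible for a connected graph on at least two vertices.
\end{proof}

A set $C$ is \emph{down-closed} if $\down(v)\subseteq C$ for all $v\in C$. The second step of the next proof uses a standard argument about minimal connected dominating sets; see, for example,~\cite{CS16}.

\begin{lemma}\label{lem:boundary}
Let $H$ have no induced cycle of length at least $3(L+1)$. Let $C$ be nonempty, connected and down-closed. If $N(C)\subseteq\up(s)$ for some $s\notin C$, then $N(C)\subseteq\up(c)$ for some $c\in C$.
\end{lemma}

\begin{proof}
We may assume $N(C)\ne\emptyset$. Choose pairwise incomparable minimal elements $y_1,\dots,y_p$ of $N(C)$ such that $N(C)\subseteq\up(\{y_1,\dots,y_p\})$.

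\emph{Step 1: long paths outside $C$.} By (P2), there is a path from $s$ to $y_i$ inside $\down(y_i)$. Stop it at its first vertex $x_i$ in $N(C)$, and call the result $W_i$. Since $s\notin C$, all vertices of $W_i$ other than $x_i$ lie outside $C\cup N(C)$. Minimality of $y_i$ gives $x_i\preceq y_i\preceq x_i$. So the $x_i$ are pairwise incomparable, and it suffices to find $c\in C$ with $c\preceq x_i$ for all $i$.

For $i\ne j$, let $W_{ij}$ be a shortest path from $x_i$ to $x_j$ in the subgraph of $H$ induced by the vertices of $W_i$ and $W_j$. It is an induced path, and its interior avoids $C\cup N(C)$. Its length is at least $L+1$. Otherwise it would have a top $z$ with $x_i\preceq z$ and $x_j\preceq z$. But $z$ lies in $\down(x_i)\cup\down(x_j)$, so $x_i$ and $x_j$ would be comparable.

\emph{Step 2: short paths inside $C$.} Let $C'\subseteq C$ be an inclusion-minimal connected set that contains a neighbor of every $x_i$, and let $J=H[C']$. We claim that every induced path in $J$ has at most $2L$ vertices.

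Suppose that a longest induced path $R$ in $J$ has at least $2L+1$ vertices. Neither of its ends is a cut vertex of $J$, for otherwise $R$ could be extended into another component. By minimality of $C'$, one end is the only neighbor in $C'$ of some $x_i$, and the other end is the only neighbor in $C'$ of some $x_j$. Necessarily $i\ne j$. Then $R$ and $W_{ij}$ form an induced cycle of length at least $2L+2+(L+1)=3(L+1)$, a contradiction.

\emph{Step 3: a common lower bound.} Let $v_i\in C'$ be a neighbor of $x_i$, and let $X_i=C'\cap\down(x_i)$. Condition (i) of Lemma~\ref{lem:helly} holds because adjacent vertices are comparable.

Take any path in $J$ that starts at $v_i$ and has at most $L$ vertices, and prepend $x_i$. The result has a top $z$, and $x_i\preceq z$. Since $C$ is down-closed and $x_i\notin C$, we have $z\notin C$. Therefore $z=x_i$, and the path in $J$ lies in $X_i$.

By Step 2, every vertex of an induced path from $v_i$ to $v_j$ is among its first $L$ or its last $L$ vertices. So condition (ii) holds as well, and Lemma~\ref{lem:helly} gives the required $c$.
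\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
(a) Let $C$ be nonempty, connected and down-closed, and let $c\in C$ satisfy $N(C)\subseteq\up(c)$. By induction on $|C|$, we build a rooted tree decomposition of $H[C\cup N(C)]$ whose root bag is
\[
\beta=N(C)\cup(C\cap\up(c)).
\]
Let $C'$ be a component of $H[C\setminus\up(c)]$. For $v\in C'$, the set $\down(v)$ is connected, lies in $C$, and avoids $\up(c)$. So $C'$ is down-closed. Moreover, $N(C')\subseteq\beta\subseteq\up(c)$ and $c\notin C'$. By Lemma~\ref{lem:boundary}, the induction applies to $C'$. Attach its decomposition below $\beta$.

Every edge lies in $\beta$ or in one of the sets $C'\cup N(C')$. The vertices that $C'\cup N(C')$ shares with the rest form the set $N(C')$, which lies both in $\beta$ and in the root bag for $C'$. So the result is a tree decomposition.

Each component of $H$ is down-closed by (P2) and has no outside neighbors. We apply the construction to each component, with any choice of $c$, and join the trees arbitrarily. Every bag $\beta$ satisfies $c\in\beta\subseteq\up(c)$ for its vertex $c$, so $\up(\beta)=\up(c)$. Lemma~\ref{lem:close} completes the proof.

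(b) Order $V(H)$ linearly so that $x$ precedes $y$ whenever $x\preceq y$ and $y\not\preceq x$. Orient every edge forward. This orientation is acyclic. Since adjacent vertices are comparable, each of its arcs $(x,y)$ has $x\preceq y$.

Take a DAG tree decomposition of width at most $\tau(H)$ for this orientation. A bag $\beta$ generated by a set $B$ of sources satisfies $B\subseteq\beta\subseteq\up(B)$. So $\up(\beta)=\up(B)$, and Lemma~\ref{lem:close} applies.
\end{proof}

\section{Exact Counting in $O(1)$ Rounds}\label{sec:count}

For each trace $\sigma$, fix a rooted tree decomposition given by Theorem~\ref{thm:decomp} for its preorder. Partition each bag $\up(B)$ into at most $|B|$ vertex-disjoint trees of $\vec H_\sigma$ directed away from their roots, by a breadth-first search from $B$. All of this depends only on $H$ and $L$.

A \emph{candidate} for a bag is a map from the bag to $V$ that sends each of these trees $R$ onto a set in $\cF_1\cup\dots\cup\cF_{|R|}$. The last part of Algorithm~\ref{alg:count} is the usual dynamic program on a join tree, which goes back to Yannakakis~\cite{Yan81}.

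\begin{algorithm}[htb]
\caption{Count-Homomorphisms$(H,G,L)$}\label{alg:count}
\begin{algorithmic}[1]
\State Run List-Sets$(G,k,L)$.
\For{all traces $\sigma$, in parallel}
\State For every bag, build the table of its candidates.
\State Delete the candidates that map an edge of $H$ inside the bag to a non-edge of $G$.
\State Delete the candidates that violate~\eqref{eq:follow} for a pair inside the bag.
\For{all nodes of the decomposition, from the leaves to the root}
\State Give each remaining candidate $\psi$ the value $\prod_{\text{children}}\ \sum_{\psi'}\mathrm{value}(\psi')$,
\Statex \hspace{4.5em} where $\psi'$ ranges over the remaining candidates of the child that agree with $\psi$.
\EndFor
\State Let $h_\sigma$ be the sum of the values at the root.
\EndFor
\State \Return $\sum_\sigma h_\sigma$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:arb} and~\ref{thm:main}]
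\emph{Correctness.} By the subtree property of a tree decomposition, $h_\sigma$ is the number of maps $\varphi\colon V(H)\to V$ whose restriction to every bag is a remaining candidate. If $\varphi$ is a homomorphism that follows $\sigma$, then its restrictions are candidates by Lemma~\ref{lem:listed}, and none of them is deleted.

Conversely, every edge of $H$ lies in a bag. Every pair $xy$ that occurs in~\eqref{eq:follow} belongs to some $E^t_\ell\subseteq E^*_\ell$, so it is comparable, say $x\preceq y$. Any bag that contains $x$ then contains $y$. Thus every condition in Definition~\ref{def:trace} is checked in some bag, and $h_\sigma$ is exactly the number of homomorphisms that follow $\sigma$. By Lemma~\ref{lem:unique}, the output is $\hom(H,G)$.

\emph{Rounds.} The candidate tables are obtained from the families $\cF_s$ by trying constantly many maps per set and taking Cartesian products. The deletions are lookups in $E$ and in the $P^t_\ell$. For each child, the dynamic program sums the values by the assignment to the shared vertices, and looks up the sums. All values are at most $n^k$ and fit in $O(1)$ words. So we use constantly many operations from Lemma~\ref{lem:prims}.

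\emph{Total space.} Apart from Algorithm~\ref{alg:list}, the space is proportional to the size of the largest candidate table. Under the hypothesis of Theorem~\ref{thm:main}, we use Theorem~\ref{thm:decomp}(a). Each bag is then a single tree and has $O(\sum_s|\cF_s|)$ candidates. Lemmas~\ref{lem:sparse} and~\ref{lem:space} give the bound of Theorem~\ref{thm:main}. For $L=1$ they give the bound of Theorem~\ref{thm:arb}(a).

For Theorem~\ref{thm:arb}(b), take $L=1$ and use Theorem~\ref{thm:decomp}(b). A bag consists of $h\le\tau$ disjoint trees, of sizes $s_1,\dots,s_h$ with $\sum_is_i\le k$. Since $1\le\alpha\le n$, its number of candidates is
\[
O\Big(\prod_{i=1}^h n\alpha^{s_i-1}\Big)=O(n^h\alpha^{k-h})=O(n^\tau\alpha^{k-\tau}).
\]
Algorithm~\ref{alg:list} uses $O(n\alpha^{k-1})$ space, which is within this bound.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:five} and~\ref{cor:planar}]
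The number of copies of $H$, and the number of its induced copies, are fixed rational linear combinations of the numbers $\hom(H',G)$ over graphs $H'$ with at most $k$ vertices~\cite{Lov12,CDM17}. The one-vertex graph contributes $n$. If $k\le5$, no $H'$ has a cycle of length six or more, and Theorem~\ref{thm:arb}(a) applies. For general $k$, apply Theorem~\ref{thm:main} with $L=\lceil k/3\rceil$. On a class of bounded expansion, $\wcol_L(G)=O(1)$.
\end{proof}

The same bounds hold for per-vertex counts of homomorphisms. Given $a\in V(H)$, root each decomposition at a bag that contains $a$, and sum the values at the root by the image of $a$. This yields, for all $v\in V$ at once, the number of homomorphisms with $\varphi(a)=v$.

\section{Hardness of the Remaining Patterns}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $Z$ be an induced cycle of $H$ of length at least $3(L+1)$. Choose vertices $h_1,h_2,h_3$ that split $Z$ into three paths, each of length at least $L+1$. Given $G$, we build a graph $G^*$ whose vertices are labeled by vertices of $H$.
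\begin{itemize}
\item For each $i$ and each $v\in V(G)$, there is a \emph{corner} $(h_i,v)$, with label $h_i$.
\item For each $i$ (modulo $3$) and each ordered pair $(u,v)$ with $uv\in E(G)$, there is a new copy of the interior of the path of $Z$ from $h_i$ to $h_{i+1}$. It joins $(h_i,u)$ to $(h_{i+1},v)$.
\item For each $b\in V(H)\setminus V(Z)$, there is one \emph{outer} vertex with label $b$. It is adjacent to all vertices whose label is a neighbor of $b$ in $H$.
\end{itemize}
The graph $G^*$ has size $O(n+m)$. Each vertex and each edge of $G$ generates its own part of $G^*$, so the construction takes $O(1)$ rounds.

Order $G^*$ with the outer vertices largest, then the corners, and then the rest. A path whose largest vertex is not outer avoids the outer vertices. If its length is at most $L$, it contains at most one corner. So a vertex can weakly $L$-reach only outer vertices and vertices of a single copied path, including its two corners. Hence $\wcol_L(G^*)\le k$, and the same holds for all subgraphs of $G^*$.

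The labeling $\lambda\colon G^*\to H$ is a homomorphism. Since $Z$ is induced, the homomorphisms $\varphi\colon H\to G^*$ with $\lambda\circ\varphi=\mathrm{id}$ correspond to the ordered triangles of $G$. If the image of a homomorphism $\varphi$ contains every label, then $\lambda\circ\varphi$ is a bijective endomorphism of $H$, and hence an automorphism. So, if $G$ has $\Delta$ triangles, inclusion--exclusion gives
\[
6\,\Delta\,|\mathrm{Aut}(H)|=\sum_{I\subseteq V(H)}(-1)^{k-|I|}\hom\big(H,G^*[\lambda^{-1}(I)]\big).\qedhere
\]
\end{proof}

\section{Open Questions}

\paragraph{Triangles in graphs of large arboricity} For triangles, our bound is the known $O(m\alpha)$. We do not know whether $O(1)$ rounds and near-linear total space suffice in all graphs, a question raised in~\cite{LS24}. By Theorem~\ref{thm:hard}, this would have to be settled before Theorem~\ref{thm:main} could be extended to further patterns.

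\paragraph{Dependence on the pattern} Our algorithm uses $Lk^3$ phases, and the constants in the space bounds grow quickly with $k$. We have not tried to optimize either. Do $O(\log k)$ phases suffice? Can the exponent of $\wcol_L(G)$ in Theorem~\ref{thm:main} be made linear in $k$ for all $L$?

\appendix
\section{Preliminaries}\label{app:prims}

\subsection{Proof of Lemma~\ref{lem:prims}}

Goodrich~\cite{Goo99} sorts $N$ records deterministically in $O(\log_S N)$ rounds on $O(N/S)$ machines. Prefix sums under any associative operation on $O(1)$ words can be computed within the same bounds, on a tree of fan-out $\Theta(S)$~\cite{GSZ11}. Here $\log_S N=O(1)$.

After sorting by key, a prefix computation that restarts at each new key gives ranks, sums and prefix sums within each group. Keeping the first record of each group removes duplicates. For lookups, we sort the queries together with the entries, placing each entry before the queries for its key. A prefix computation then copies each entry to the queries that follow it.

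For a join, suppose that a key $\kappa$ occurs $a_\kappa$ times in the first table and $b_\kappa$ times in the second. Prefix sums reserve an interval of $a_\kappa b_\kappa$ output positions for $\kappa$. The total number of positions is broadcast, and consecutive machines create one record per position.

By sorting these records together with the left ends of the nonempty intervals, each position learns its key $\kappa$ and its offset $o\ge0$. Counting ranks from zero, it looks up the record of rank $\lfloor o/b_\kappa\rfloor$ with key $\kappa$ in the first table, and the record of rank $o\bmod b_\kappa$ with key $\kappa$ in the second. A Cartesian product is a join in which all keys are equal. \qed

\end{document}
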